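\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Uniqueness and nondegeneracy for Dirichlet fractional problems\\ via a mean value inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dieb, Ianni, and Salda\~na proved that the fractional Lane-Emden problem in a bounded $C^2$ domain has exactly one positive solution, which is nondegenerate, in two regimes: for $s$ close to $1$, provided that the same holds for the Laplacian, and for $p$ close to $1$. We give short proofs of both theorems that use no H\"older estimate, barrier, or Hopf lemma for the fractional Laplacian. They rest on a mean value inequality that does not involve the boundary. As a by-product, the first theorem holds in $C^1$ domains and the second in all bounded open sets.
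\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\R^N$, $N\geq2$, be a nonempty bounded open set, and let $s\in(0,1]$, $p>1$, and $\lambda\in\R$. This paper is concerned with the problem
\begin{equation}\label{main}
(-\Delta)^su+\lambda u=u^p\quad\text{in }\Omega,\qquad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^N\setminus\Omega .
\end{equation}
For $s<1$, the operator is
\[
(-\Delta)^su(x)=c_{N,s}\,p.v.\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,\qquad
c_{N,s}=\frac{4^s\,s\,\Gamma(\frac N2+s)}{\pi^{N/2}\,\Gamma(1-s)},
\]
and for $s=1$ we recover the Dirichlet problem for $-\Delta$. We say that a solution $u$ is \emph{nondegenerate} if $w=0$ is the only solution of
\begin{equation}\label{lin}
(-\Delta)^sw+\lambda w=pu^{p-1}w\quad\text{in }\Omega,\qquad w=0\quad\text{in }\R^N\setminus\Omega .
\end{equation}

Write $\lambda_1^s$ for the first Dirichlet eigenvalue of $(-\Delta)^s$ in $\Omega$. Put $2^*_s=\frac{2N}{N-2s}$ and $2^*=2^*_1$, with $2^*=\infty$ if $N=2$. Solutions of \eqref{main} exist when $\lambda>-\lambda_1^s$ and $p<2^*_s-1$, see \cite{SV13}, but there can be more than one. For $s<1$, the first uniqueness theorems in bounded domains are due to Dieb, Ianni, and Salda\~na \cite{DIS}; ground states in $\R^N$ had been treated earlier, see \cite{FV14,FLS16}. Our purpose is to give simpler proofs of the two theorems of \cite{DIS}. The first one transfers uniqueness from $s=1$ to nearby values of $s$. It is \cite[Theorem 1.1]{DIS}, where $\Omega$ is of class $C^2$.

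\begin{theorem}\label{thm:s}
Let $\Omega$ be a bounded domain of class $C^1$, $1<p<2^*-1$, and $\lambda>-\lambda_1^1$. Assume that, for $s=1$, problem \eqref{main} has exactly one solution and that this solution is nondegenerate. Then there is $\sigma=\sigma(\Omega,\lambda,p)\in(0,1)$ such that the same is true for every $s\in(\sigma,1]$.
\end{theorem}

The hypothesis is known in balls, by \cite{GNN79,NN85,KL92,Z92,S93}. For $\lambda=0$, it is also known in planar domains that are symmetric and convex in two orthogonal directions \cite{DGP99}; see the recent preprint \cite{CLPZZ} for smooth convex planar domains. Each such result has a fractional counterpart, for example \cite[Corollary 1.2]{DIS}:

\begin{corollary}\label{cor}
If $\Omega$ is a ball, $1<p<2^*-1$, and $\lambda>-\lambda_1^1$, then \eqref{main} has exactly one solution, which is nondegenerate, for all $s$ close enough to $1$.
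\end{corollary}

The second theorem concerns exponents close to $1$, which were studied for the Laplacian in \cite{L94,DGP99}. For $C^2$ domains it is \cite[Theorem 1.6]{DIS}. It is the starting point of the continuation argument of Fall and Weth \cite{FW}; we refer to \cite{DMIS} for an account of later work.

\begin{theorem}\label{thm:p}
Let $\Omega$ be a nonempty bounded open set, $s\in(0,1)$, and $\lambda>-\lambda_1^s$. Then there is $p_0=p_0(\Omega,s,\lambda)>1$ such that, for $1<p<p_0$, problem \eqref{main} has exactly one solution, and this solution is nondegenerate.
\end{theorem}

As far as we know, the proofs in \cite{DIS} are the only ones available. The main difficulty in Theorem \ref{thm:s} is an a priori bound that is uniform as $s\to1$. In \cite{DIS} it is obtained by blow-up, with an interior H\"older estimate whose constant is tracked in $s$ and a uniform barrier built from the Kelvin transform. The passage to the limit then uses a uniform global $C^s$ estimate \cite{RS14,JSW20} and a convergence theorem for least energy solutions. For Theorem \ref{thm:p}, the proof in \cite{DIS} needs a second blow-up, Schauder estimates, fractional Liouville theorems, the boundary regularity of $u/\operatorname{dist}(\cdot,\partial\Omega)^s$, and the fractional Hopf lemma.

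We use none of these estimates. A solution extended by zero is a subsolution in all of $\R^N$, so it lies below an average of itself against the kernel of $(1+(-\Delta)^s)^{-1}$ (Lemma \ref{lem:mv}). This kernel converges in $L^1$ as $s\to1$. Hence a blow-up limit cannot vanish, however close to the boundary the concentration takes place. It is then enough to have convergence almost everywhere, and a local energy estimate provides both this and the boundary condition of the limit. For $p$ close to $1$ no blow-up is needed: the same inequality gives $p\|u\|_\infty^{p-1}<\lambda_2^s+\lambda$, where $\lambda^s_2$ is the second eigenvalue, and this implies the theorem directly.

For Theorem \ref{thm:s} we keep the outline of \cite{DIS}: rescaling, the Liouville theorems of Gidas and Spruck for the Laplacian \cite{GS81a,GS81b}, and passage to the limit in a linear equation. Our tools are also familiar. Comparison with the kernel on the whole space is a form of Kato's inequality and is a standard way to study decay in $\R^N$, see \cite{CMS90,FLS16}. Lemma \ref{lem:comp} is a Hilbert space case of the compactness theorem of \cite{BBM01}; compare \cite[Lemma 4.3]{DIS}. Identity \eqref{ims} is the one behind the fractional localization formula, see \cite{FLS08}. Testing with the first eigenfunction, as in \cite{BT77}, testing with a bump function to control a nonlocal tail, and comparing a potential with the second eigenvalue are all well-known devices. Our contribution is to combine them so that fractional regularity theory is not needed.

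Section \ref{sec:pre} contains the setting, the mean value inequality, and the compactness and Liouville statements. Theorem \ref{thm:p} is proved in Section \ref{sec:p} and Theorem \ref{thm:s} in Section \ref{sec:s}. These two sections are independent of each other.

\section{Preliminaries}\label{sec:pre}

\subsection{Functional setting and notation}\label{sec:setting}

Integrals with no domain indicated are over $\R^N$, and $\|\cdot\|_q$ is the norm of $L^q(\R^N)$. For $s\in(0,1]$, let
\[
\cH^s_0(\Omega)=\{w\in H^s(\R^N):w=0\text{ a.e. in }\R^N\setminus\Omega\},\qquad
\cE_s(w,\psi)=\int|\xi|^{2s}\,\widehat w\,\overline{\widehat\psi}\,d\xi ,
\]
and write $\cE_s(w)=\cE_s(w,w)$. If $\Omega$ is of class $C^1$, then $\cH^1_0(\Omega)=H^1_0(\Omega)$. As in \cite{DIS}, solutions are weak solutions: $(-\Delta)^sw=f$ in $\Omega$ means that $w\in\cH^s_0(\Omega)$ and $\cE_s(w,\psi)=\int_\Omega f\psi$ for all $\psi\in\cH^s_0(\Omega)$.

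Let $s<1$. We recall from \cite{DPV12} that $H^s(\R^N)\subset L^q(\R^N)$ for $2\leq q\leq2^*_s$, that the embedding $\cH^s_0(\Omega)\subset L^q(\Omega)$ is compact for $q<2^*_s$, and that
\begin{equation}\label{form}
\cE_s(w,\psi)=\frac{c_{N,s}}2\iint\frac{(w(x)-w(y))(\psi(x)-\psi(y))}{|x-y|^{N+2s}}\,dx\,dy .
\end{equation}
By \eqref{form}, $\cE_s(w,w^+)\geq0$ and $\cE_s(|w|)\leq\cE_s(w)$, and the last inequality is strict if $w$ changes sign. We also use the strong maximum principle \cite[Theorem 2.6]{JW19}: if $0\leq w\in\cH^s_0(\Omega)\setminus\{0\}$, $c\in\R$, and $\cE_s(w,\psi)\geq c\int w\psi$ for all $0\leq\psi\in\cH^s_0(\Omega)$, then $w$ has a positive essential infimum on each compact subset of $\Omega$. These facts have two standard consequences.

First, an eigenfunction for $\lambda_1^s$ cannot change sign, so it cannot have mean zero. Thus $\lambda_1^s$ is simple, that is, $\lambda_1^s<\lambda_2^s$. The eigenfunction $\varphi$ with $\int\varphi=1$ is bounded away from zero on compact subsets of $\Omega$, and $\cE_s(\psi)\geq\lambda_2^s\|\psi\|_2^2$ for all $\psi\in\cH^s_0(\Omega)$ with $\int\psi\varphi=0$.

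Second, if $\lambda>-\lambda_1^s$ and $1<p<2^*_s-1$, then
\begin{equation}\label{S}
S_s=\inf\{\cE_s(w)+\lambda\|w\|_2^2:w\in\cH^s_0(\Omega),\ \|w\|_{p+1}=1\}
\end{equation}
is positive and is attained at some $w\geq0$, and $S_s^{1/(p-1)}w$ solves \eqref{main}.

We treat uniqueness and nondegeneracy together. If \eqref{main} has two different solutions $u$ and $\tilde u$, put $w=u-\tilde u$. If it has a degenerate solution $u$, put $\tilde u=u$ and let $w\neq0$ solve \eqref{lin}. In both cases,
\begin{equation}\label{fail}
(-\Delta)^sw+\lambda w=\alpha w\quad\text{in }\Omega,\qquad w\neq0,\qquad
\alpha=p\int_0^1\big(tu+(1-t)\tilde u\big)^{p-1}dt .
\end{equation}

\subsection{A mean value inequality}

For $s\in(0,1]$ and $t>0$, let
\[
P_s(t,y)=(2\pi)^{-N}\int e^{i\xi\cdot y-t|\xi|^{2s}}d\xi,\qquad K_s(y)=\int_0^\infty e^{-t}P_s(t,y)\,dt .
\]
It is classical that the heat kernel $P_s(t,\cdot)$ is a probability density, see \cite{BG60}. So $K_s$ is a probability density as well, and $\int K_s(y)e^{i\xi\cdot y}dy=(1+|\xi|^{2s})^{-1}$. Since $P_s(t,\cdot)\leq Ct^{-N/2s}$, we have $\|P_s(t,\cdot)\|_r\leq Ct^{-(1-1/r)N/2s}$, and therefore
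\begin{equation}\label{Kr}
K_s\in L^r(\R^N)\qquad\text{if }\ 0\leq 1-\tfrac1r<\tfrac{2s}N .
\end{equation}
As $s\to1$, the probability densities $e^{-t}P_s(t,y)$ on $(0,\infty)\times\R^N$ converge pointwise to $e^{-t}P_1(t,y)$, by dominated convergence. By Scheff\'e's lemma they converge in $L^1$. Integration in $t$ gives
\begin{equation}\label{K1}
K_s\to K_1\quad\text{in }L^1(\R^N)\text{ as }s\to1 .
\end{equation}

\begin{lemma}\label{lem:mv}
Let $s\in(0,1)$, $1<p<2^*_s-1$, and let $u$ solve \eqref{main}. Then $M=\|u\|_\infty$ is finite. Moreover, with $\rho=(M^{p-1}+|\lambda|)^{-1/2s}$, there is $x_0\in\Omega$ such that
\begin{equation}\label{mv}
v(y)=\frac{u(x_0+\rho y)}M\qquad\text{satisfies}\qquad 0\leq v\leq1\quad\text{and}\quad\int K_s\,v\geq\frac13 .
\end{equation}
\end{lemma}

\begin{proof}
For the moment let $\rho>0$ be arbitrary, and put $g=u+\rho^{2s}(u^p+|\lambda|u)$. We claim that
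\begin{equation}\label{comp}
u(x)\leq z(x):=\int K_s(y)\,g(x+\rho y)\,dy\qquad\text{for a.e. }x\in\R^N .
\end{equation}
Indeed, $g\in L^{(p+1)/p}(\R^N)\subset H^{-s}(\R^N)$ and $\widehat z=\widehat g/(1+\rho^{2s}|\xi|^{2s})$. Hence $z\in H^s(\R^N)$ and, for $0\leq\psi\in\cH^s_0(\Omega)$,
\[
\rho^{2s}\cE_s(z,\psi)+\int z\psi=\int g\psi\geq\rho^{2s}\cE_s(u,\psi)+\int u\psi .
\]
Since $z\geq0$, we may take $\psi=(u-z)^+$. As $\cE_s(u-z,\psi)\geq0$, this gives $\int\psi^2\leq0$, which is \eqref{comp}.

Boundedness follows by the usual bootstrap. Because $p<2^*_s-1$, we can fix $\theta$ with $\frac{p-1}{p+1}<\theta<\frac{2s}N$. If $u\in L^q$ with $p+1\leq q<\infty$, then $g\in L^{q/p}$. By \eqref{comp}, \eqref{Kr}, and Young's inequality, $u\in L^{\tilde q}$ with $1/\tilde q=(p/q-\theta)^+$. So either $\tilde q=\infty$ or $1/\tilde q\leq1/q-(\theta-\frac{p-1}{p+1})$. Starting from $q=p+1$, we reach $L^\infty$ in finitely many steps.

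Now take $\rho$ as in the statement. Then $g\leq2u$, so $u(x)\leq2\int K_s(y)u(x+\rho y)\,dy$ for a.e. $x$. Choose as $x_0$ one of these points at which $u>\frac23M$.
\end{proof}

\subsection{Compactness and Liouville theorems}

\begin{lemma}\label{lem:comp}
Let $s_n\in[\frac12,1)$ and $s_n\to1$.
\begin{itemize}
\item[(i)] If $w_n\in H^{s_n}(\R^N)$ vanish outside a fixed ball and $\|w_n\|_2^2+\cE_{s_n}(w_n)$ is bounded, then a subsequence converges in $L^2(\R^N)$ and a.e. to some $w\in H^1(\R^N)$.
\item[(ii)] If $\psi\in C_c^\infty(\R^N)$, then $(-\Delta)^{s_n}\psi\to-\Delta\psi$ in $L^2(\R^N)$ and in $L^1(\R^N)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $|\xi|\leq1+|\xi|^{2s_n}$, the sequence is bounded in $H^{1/2}(\R^N)$, so a subsequence converges in $L^2$ and a.e. to some $w$. It also converges in $L^1$, so $\widehat w_n\to\widehat w$ pointwise. By Fatou's lemma, $\int|\xi|^2|\widehat w|^2\leq\liminf\cE_{s_n}(w_n)<\infty$.

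(ii) Convergence in $L^2$, and hence in $L^1_{loc}$, follows from Plancherel's theorem. If $\supp\psi\subset B_R(0)$ and $|x|\geq2R$, then $|(-\Delta)^{s_n}\psi(x)|\leq c_{N,s_n}\|\psi\|_1(|x|/2)^{-N-2s_n}$. Since $c_{N,s_n}\to0$, the integral of this bound over $\{|x|\geq 2R\}$ tends to $0$.
\end{proof}

We need Liouville theorems only for the Laplacian.

\begin{theorem}[Gidas and Spruck]\label{thm:GS}
Let $1<p<2^*-1$, and let $D$ be $\R^N$ or an open half-space. Suppose that $0\leq v\in H^1_{loc}(\R^N)\cap L^\infty(\R^N)$ vanishes a.e. outside $D$ and that $-\Delta v=v^p$ in $D$ in the sense of distributions. Then $v=0$.
\end{theorem}

For $v\in C^2(D)\cap C(\overline D)$ with $v=0$ on $\partial D$, this is \cite[Theorem 1.1]{GS81a} and \cite[Theorem 1.3]{GS81b}; see \cite[Theorems 8.1 and 8.2]{QS} for statements that include $N=2$. The version above reduces to that one. Indeed, if $D$ is a half-space, then $v$ has zero trace on $\partial D$, and we extend $v|_D$ by odd reflection. In both cases we obtain a bounded weak solution of $-\Delta v=|v|^{p-1}v$ in $\R^N$, which is of class $C^2$.

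\section{The asymptotically linear case}\label{sec:p}

In this section $\Omega$, $s$, and $\lambda$ are as in Theorem \ref{thm:p}, and $\mu=\lambda_1^s+\lambda>0$.

\begin{lemma}\label{lem:p}
For every $\nu>\mu$ there is $p_1\in(1,2^*_s-1)$ such that all solutions of \eqref{main} with $1<p<p_1$ satisfy $\|u\|_\infty^{p-1}<\nu$.
\end{lemma}

\begin{proof}
Let $u$ be a solution with $1<p<1+\frac{2s}N$; such a $p$ is smaller than $2^*_s-1$. The constants below do not depend on $p$ or $u$.

\emph{Step 1. An $L^1$ bound.} Testing \eqref{main} with $\varphi$ and using Jensen's inequality, we get
\[
\Big(\int u\varphi\Big)^p\leq\int u^p\varphi=\mu\int u\varphi,\qquad\text{so}\qquad\int u\varphi\leq\mu^{\frac1{p-1}} .
\]
Fix $0\leq\eta\in C_c^\infty(\Omega)\setminus\{0\}$. In $\Omega\setminus\supp\eta$, the definition of the operator gives $(-\Delta)^s\eta\leq-c_0$, where $c_0=c_{N,s}\|\eta\|_1(\diam\Omega)^{-N-2s}$. In $\supp\eta$, the function $(-\Delta)^s\eta$ is bounded and $\varphi$ is bounded away from zero. Hence $(-\Delta)^s\eta+\lambda\eta\leq C_0\varphi-c_0$ in $\Omega$ for some $C_0>0$. Testing \eqref{main} with $\eta$ gives $0\leq\int u^p\eta\leq C_0\int u\varphi-c_0\|u\|_1$, and so
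\begin{equation}\label{L1}
\|u\|_1\leq\frac{C_0}{c_0}\,\mu^{\frac1{p-1}} .
\end{equation}

\emph{Step 2. Conclusion.} Let $M$, $\rho$, and $v$ be as in Lemma \ref{lem:mv}, and fix $T>0$ with $\int(K_s-T)^+\leq\frac16$. By \eqref{mv}, $\frac13\leq\frac16+T\|v\|_1$. Since $\|v\|_1=\|u\|_1/(M\rho^N)$, this means that
\[
M\leq6T\,(M^{p-1}+|\lambda|)^{\frac N{2s}}\,\|u\|_1 .
\]
Suppose that $m=M^{p-1}\geq\nu$. Then $m+|\lambda|\leq(1+|\lambda|/\nu)m$, and \eqref{L1} gives $M\leq Cm^{N/2s}\mu^{1/(p-1)}$. Raising this to the power $p-1$, we find
\[
\nu^{1-\frac{N(p-1)}{2s}}\leq m^{1-\frac{N(p-1)}{2s}}\leq C^{p-1}\mu .
\]
As $p\to1$, the left-hand side tends to $\nu$ and the right-hand side to $\mu<\nu$. So $m\geq\nu$ is impossible for $p$ close to $1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:p}}

\begin{proof}
Fix $\nu$ with $\mu<\nu<\lambda_2^s+\lambda$. Choose $p_0\in(1,p_1)$ with $p_0\nu<\lambda_2^s+\lambda$, and let $1<p<p_0$. A solution exists by Section \ref{sec:setting}. If the theorem fails, we have $u$, $\tilde u$, $w$, and $\alpha$ as in \eqref{fail}. Since $\tilde u>0$ and $p\int_0^1t^{p-1}dt=1$, we have $\alpha>u^{p-1}$ in $\Omega$. By Lemma \ref{lem:p}, $\alpha\leq p\nu$.

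On $\cH^s_0(\Omega)$ consider the form $Q(\psi,\chi)=\cE_s(\psi,\chi)+\int_\Omega(\lambda-\alpha)\psi\chi$. Then
\[
Q(w,\cdot)=0\qquad\text{and}\qquad Q(u,u)=\int_\Omega(u^{p-1}-\alpha)u^2<0 .
\]
In particular, $w$ is not a multiple of $u$. Choose $\tau\in\R$ such that $\psi=w-\tau u\neq0$ satisfies $\int\psi\varphi=0$. We reach the contradiction
\[
0\geq\tau^2Q(u,u)=Q(\psi,\psi)\geq(\lambda_2^s+\lambda-p\nu)\|\psi\|_2^2>0 .\qedhere
\]
\end{proof}

\section{The asymptotically local case}\label{sec:s}

Let $\Omega$ be a bounded domain of class $C^1$, $1<p<2^*-1$, and $\lambda>-\lambda_1^1$. We denote the set of solutions of \eqref{main} by $\cM_s$. Throughout, $(s_n)\subset[\frac12,1)$ is a sequence with $s_n\to1$ and $p<2^*_{s_n}-1$. Subsequences are not relabeled.

\begin{theorem}\label{thm:bound}
Every sequence $u_n\in\cM_{s_n}$ is bounded in $L^\infty(\R^N)$.
\end{theorem}

\begin{proof}
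Suppose that $M_n=\|u_n\|_\infty\to\infty$ along a subsequence. Let $\rho_n$, $x_n$, and $v_n$ be given by Lemma \ref{lem:mv}. Then $\rho_n\to0$, $0\leq v_n\leq1$, and
\begin{equation}\label{vn}
(-\Delta)^{s_n}v_n=f_n:=\frac{M_n^{p-1}v_n^p-\lambda v_n}{M_n^{p-1}+|\lambda|}\qquad\text{in }\Omega_n=\frac{\Omega-x_n}{\rho_n}.
\end{equation}
Note that $|f_n|\leq1$ and that $f_n-v_n^p\to0$ uniformly.

\emph{Step 1. The functions converge to a nonzero limit.} Let $\eta\in C_c^\infty(\R^N)$. We insert in \eqref{form} the identity
\begin{equation}\label{ims}
\big(\eta(x)a-\eta(y)b\big)^2=(a-b)\big(\eta(x)^2a-\eta(y)^2b\big)+ab\,\big(\eta(x)-\eta(y)\big)^2,
\end{equation}
with $a=v_n(x)$ and $b=v_n(y)$. Since $ab\leq1$ and $\eta^2v_n\in\cH^{s_n}_0(\Omega_n)$, we obtain
\[
\cE_{s_n}(\eta v_n)\leq\cE_{s_n}(v_n,\eta^2v_n)+\cE_{s_n}(\eta)=\int f_n\eta^2v_n+\cE_{s_n}(\eta)\leq2\|\eta\|^2_{H^1(\R^N)} .
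\]
By Lemma \ref{lem:comp}(i) and a diagonal argument, a subsequence of $(v_n)$ converges a.e. in $\R^N$ to some $v\in H^1_{loc}(\R^N)$ with $0\leq v\leq1$. By \eqref{K1} and \eqref{mv},
\begin{equation}\label{nonzero}
\int K_1\,v=\lim_{n\to\infty}\int K_{s_n}v_n\geq\frac13 .
\end{equation}

\emph{Step 2. The limit problem.} Write $\Omega=\{\Phi>0\}$, where $\Phi\in C^1(\R^N)$ and $\nabla\Phi\neq0$ on $\partial\Omega$. We may assume that $x_n\to x_*\in\overline\Omega$ and $\Phi(x_n)/\rho_n\to d\in[0,\infty]$. Then
\[
\frac{\Phi(x_n+\rho_ny)}{\rho_n}\to\ell(y):=d+\nabla\Phi(x_*)\cdot y\qquad\text{locally uniformly in }y .
\]
The set $D=\{\ell>0\}$ is $\R^N$ if $d=\infty$. Otherwise $x_*\in\partial\Omega$ and $D$ is a half-space. A point with $\ell(y)<0$ lies outside $\Omega_n$ for large $n$, so $v=0$ a.e. outside $D$. If $\psi\in C_c^\infty(D)$, then $\supp\psi\subset\Omega_n$ for large $n$. Hence, by Lemma \ref{lem:comp}(ii), \eqref{vn}, and dominated convergence,
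\[
\int v\,(-\Delta\psi)=\lim_{n\to\infty}\int v_n\,(-\Delta)^{s_n}\psi=\lim_{n\to\infty}\int f_n\psi=\int v^p\psi .
\]
Theorem \ref{thm:GS} gives $v=0$, which contradicts \eqref{nonzero}.
\end{proof}

The rest of the proof consists of three applications of the following lemma.

\begin{lemma}\label{lem:lin}
Let $(V_n)$ be bounded in $L^\infty(\Omega)$, with $V_n\to V$ a.e. If $(-\Delta)^{s_n}w_n=V_nw_n$ in $\Omega$ has a solution $w_n\neq0$ for every $n$, then $-\Delta w=Vw$ has a solution $w\in H^1_0(\Omega)\setminus\{0\}$.
\end{lemma}

\begin{proof}
Normalize $\|w_n\|_2=1$. Then $\cE_{s_n}(w_n)=\int_\Omega V_nw_n^2$ is bounded. By Lemma \ref{lem:comp}(i), a subsequence converges in $L^2$ to some $w\in\cH^1_0(\Omega)=H^1_0(\Omega)$ with $\|w\|_2=1$. For $\psi\in C_c^\infty(\Omega)$, Lemma \ref{lem:comp}(ii) allows us to pass to the limit in $\int w_n(-\Delta)^{s_n}\psi=\int_\Omega V_nw_n\psi$.
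\end{proof}

\begin{lemma}\label{lem:conv}
Every sequence $u_n\in\cM_{s_n}$ has a subsequence that converges a.e. to an element of $\cM_1$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:bound}, $\|u_n\|_\infty$ is bounded, and so is $\cE_{s_n}(u_n)=\int(u_n^{p+1}-\lambda u_n^2)$. By Lemma \ref{lem:comp} and dominated convergence, a subsequence converges a.e. to a bounded solution $0\leq u\in H^1_0(\Omega)$ of $-\Delta u+\lambda u=u^p$. If $u=0$, then Lemma \ref{lem:lin} with $V_n=u_n^{p-1}-\lambda$ and $w_n=u_n$ shows that $-\lambda$ is a Dirichlet eigenvalue of $-\Delta$. This is impossible, because $-\lambda<\lambda_1^1$. So $u\neq0$, and $u>0$ in $\Omega$ by the classical strong maximum principle.
\end{proof}

\subsection{Proof of Theorem \ref{thm:s}}

\begin{proof}
\emph{Existence.} By Section \ref{sec:setting}, it suffices to check that $\lambda_1^s>-\lambda$ for $s$ close to $1$. Otherwise $\lambda_1^{s_n}\to\Lambda\in[0,-\lambda]$ for some $s_n\to1$. By Lemma \ref{lem:lin} with $V_n=\lambda_1^{s_n}$, the number $\Lambda$ is then a Dirichlet eigenvalue of $-\Delta$, although $\Lambda\leq-\lambda<\lambda_1^1$.

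\emph{Uniqueness and nondegeneracy.} Let $\cM_1=\{u\}$, and suppose that one of the two properties fails along a sequence $s_n\to1$. Then there are $u_n,\tilde u_n\in\cM_{s_n}$, $w_n\neq0$, and $\alpha_n$ as in \eqref{fail}. By Theorem \ref{thm:bound} and Lemma \ref{lem:conv}, along a subsequence both $u_n$ and $\tilde u_n$ are uniformly bounded and converge a.e. to $u$. Hence $\alpha_n$ is uniformly bounded and converges a.e. to $pu^{p-1}$. Lemma \ref{lem:lin} with $V_n=\alpha_n-\lambda$ now gives a nonzero solution of $-\Delta w+\lambda w=pu^{p-1}w$ in $H^1_0(\Omega)$. This contradicts the nondegeneracy of $u$.
\end{proof}

\subsection{Consequences}

Corollary \ref{cor} is Theorem \ref{thm:s} combined with the results for balls quoted in the introduction. Corollaries 1.4 and 1.5 of \cite{DIS} follow in the same way from the corresponding local results. Corollary 1.3 there, on least energy solutions, follows from \cite{L94} and the next remark.

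\begin{remark}
Theorem \ref{thm:s} remains true if ``solution'' is replaced by ``least energy solution'' in both the hypothesis and the conclusion. Indeed, every $u\in\cM_s$ satisfies $\|u\|_{p+1}^{p-1}\geq S_s$, with $S_s$ as in \eqref{S}, and equality characterizes the least energy solutions. Since $\cE_s(w)\to\cE_1(w)$ for each $w\in H^1_0(\Omega)$, we have $\limsup_{s\to1}S_s\leq S_1$. So if the $u_n$ in Lemma \ref{lem:conv} have least energy, their limit satisfies $\|u\|_{p+1}^{p-1}\leq S_1$ and has least energy too. The proof above then applies without change.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BG60}
R.~M. Blumenthal and R.~K. Getoor.
Some theorems on stable processes.
\emph{Trans. Amer. Math. Soc.}, 95:263--273, 1960.

\bibitem{BBM01}
J.~Bourgain, H.~Brezis, and P.~Mironescu.
Another look at Sobolev spaces.
In \emph{Optimal Control and Partial Differential Equations}, pages 439--455. IOS, Amsterdam, 2001.

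\bibitem{BT77}
H.~Brezis and R.~E.~L. Turner.
On a class of superlinear elliptic problems.
\emph{Comm. Partial Differential Equations}, 2:601--614, 1977.

\bibitem{CMS90}
R.~Carmona, W.~C. Masters, and B.~Simon.
Relativistic Schr\"odinger operators: asymptotic behavior of the eigenfunctions.
\emph{J. Funct. Anal.}, 91:117--142, 1990.

\bibitem{CLPZZ}
H.-G. Chen, P.~Luo, S.~Peng, F.~Zhong, and Y.~Zhou.
Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains.
arXiv:2611.39692, 2026.

\bibitem{DGP99}
L.~Damascelli, M.~Grossi, and F.~Pacella.
Qualitative properties of positive solutions of semilinear elliptic equations in symmetric domains via the maximum principle.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 16:631--652, 1999.

\bibitem{DMIS}
F.~De~Marchis, I.~Ianni, and A.~Salda\~na.
Asymptotic analysis and uniqueness of positive solutions to slightly subcritical fractional problems in symmetric domains.
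arXiv:2611.28503, 2026.

\bibitem{DPV12}
E.~Di~Nezza, G.~Palatucci, and E.~Valdinoci.
Hitchhiker's guide to the fractional Sobolev spaces.
\emph{Bull. Sci. Math.}, 136:521--573, 2012.

\bibitem{DIS}
A.~Dieb, I.~Ianni, and A.~Salda\~na.
Uniqueness and nondegeneracy for Dirichlet fractional problems in bounded domains via asymptotic methods.
\emph{Nonlinear Anal.}, 236:113354, 2023. Numbering as in arXiv:2207.11199.

\bibitem{FV14}
M.~M. Fall and E.~Valdinoci.
Uniqueness and nondegeneracy of positive solutions of $(-\Delta)^su+u=u^p$ in $\R^N$ when $s$ is close to 1.
\emph{Comm. Math. Phys.}, 329:383--404, 2014.

\bibitem{FW}
M.~M. Fall and T.~Weth.
Nondegeneracy properties and uniqueness of positive solutions to a class of fractional semilinear equations.
\emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, doi:10.4171/aihpc/172; arXiv:2310.10577.

\bibitem{FLS16}
R.~L. Frank, E.~Lenzmann, and L.~Silvestre.
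Uniqueness of radial solutions for the fractional Laplacian.
\emph{Comm. Pure Appl. Math.}, 69:1671--1726, 2016.

\bibitem{FLS08}
R.~L. Frank, E.~H. Lieb, and R.~Seiringer.
Hardy-Lieb-Thirring inequalities for fractional Schr\"odinger operators.
\emph{J. Amer. Math. Soc.}, 21:925--950, 2008.

\bibitem{GNN79}
B.~Gidas, W.-M. Ni, and L.~Nirenberg.
Symmetry and related properties via the maximum principle.
\emph{Comm. Math. Phys.}, 68:209--243, 1979.

\bibitem{GS81a}
B.~Gidas and J.~Spruck.
Global and local behavior of positive solutions of nonlinear elliptic equations.
\emph{Comm. Pure Appl. Math.}, 34:525--598, 1981.

\bibitem{GS81b}
B.~Gidas and J.~Spruck.
A priori bounds for positive solutions of nonlinear elliptic equations.
\emph{Comm. Partial Differential Equations}, 6:883--901, 1981.

\bibitem{JSW20}
S.~Jarohs, A.~Salda\~na, and T.~Weth.
A new look at the fractional Poisson problem via the logarithmic Laplacian.
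\emph{J. Funct. Anal.}, 279:108732, 2020.

\bibitem{JW19}
S.~Jarohs and T.~Weth.
On the strong maximum principle for nonlocal operators.
\emph{Math. Z.}, 293:81--111, 2019. Numbering as in arXiv:1702.08767.

\bibitem{KL92}
M.~K. Kwong and Y.~Li.
Uniqueness of radial solutions of semilinear elliptic equations.
\emph{Trans. Amer. Math. Soc.}, 333:339--363, 1992.

\bibitem{L94}
C.-S. Lin.
Uniqueness of least energy solutions to a semilinear elliptic equation in $\R^2$.
\emph{Manuscripta Math.}, 84:13--19, 1994.

\bibitem{NN85}
W.-M. Ni and R.~D. Nussbaum.
Uniqueness and nonuniqueness for positive radial solutions of $\Delta u+f(u,r)=0$.
\emph{Comm. Pure Appl. Math.}, 38:67--108, 1985.

\bibitem{QS}
P.~Quittner and Ph.~Souplet.
\emph{Superlinear Parabolic Problems: Blow-up, Global Existence and Steady States}.
Birkh\"auser, Basel, 2007.

\bibitem{RS14}
X.~Ros-Oton and J.~Serra.
The Dirichlet problem for the fractional Laplacian: regularity up to the boundary.
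\emph{J. Math. Pures Appl.}, 101:275--302, 2014.

\bibitem{SV13}
R.~Servadei and E.~Valdinoci.
Variational methods for non-local operators of elliptic type.
\emph{Discrete Contin. Dyn. Syst.}, 33:2105--2137, 2013.

\bibitem{S93}
P.~N. Srikanth.
Uniqueness of solutions of nonlinear Dirichlet problems.
\emph{Differential Integral Equations}, 6:663--670, 1993.

\bibitem{Z92}
L.~Q. Zhang.
Uniqueness of positive solutions of $\Delta u+u+u^p=0$ in a ball.
\emph{Comm. Partial Differential Equations}, 17:1141--1164, 1992.

\end{thebibliography}
\end{document}
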